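\documentclass[twocolumn,showpacs,preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}
\title{Washboard Road:\\The critical speed and drift of ripples under a bouncing wheel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a nonlinear theory of the onset of washboard road for the piecewise plastic force law proposed by Taberlet, Morris and McElwaine, coupled to a linear, mass conserving transport law. The flat road is stable to small disturbances at every speed, so that ripples must be nucleated. Standing ripples, over which the wheel is periodically airborne, exist for all material parameters above an explicit Froude number. In the limit of weak plasticity this threshold is sharp on a long track: below it, disturbances of any size and shape are erased. Above it we construct pairs of traveling ripples and show that only the one which drifts in the driving direction can keep the wheel in step. The theory also gives the wavelength and height of the ripples at onset.
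\end{abstract}

\pacs{45.70.Qj,45.70.-n}
\maketitle

An unpaved road which carries fast traffic rarely stays smooth. It acquires the regular transverse ridges known as \emph{washboard}, which return soon after the road is graded~\cite{heath}. As in the corrugation of rails~\cite{sato}, a moving load responds to a surface which it also reshapes. The phenomenon has been studied with laboratory rigs~\cite{mather,riley} and with continuum simulations~\cite{shoop}, and it is known to require a minimum speed. We ask here below which speed \emph{every} road is flattened, however rough it is to begin with.

Taberlet, Morris and McElwaine~\cite{tmm} found that ripples form under a wheel with no suspension, that they drift forwards, and that neither compaction nor segregation is needed. They proposed a piecewise law for the normal force and argued that a Froude number controls the onset. Their law cannot be linearized, and they left open whether the onset is a linear instability. Bitbol {\it et al.}~\cite{bitbol} confirmed the Froude scaling for a plow, but the scaling argument gives no critical value. Other theories rely on compaction~\cite{both,matsuyama}, or treat the oscillation of a plate during a single pass~\cite{hewitt}. The most complete theory for repeated passes, due to Percier, Manneville and Taberlet~\cite{percier}, predicts the critical speed of a plow from measured forces. It is linear and assumes permanent contact, so it describes neither saturation nor large disturbances, such as the history dependent patterns of Ref.~\cite{hata}. To our knowledge, no published theory of a non-compacting bed gives a threshold valid at arbitrary amplitude. We obtain one for the force law of Ref.~\cite{tmm}, retaining both its discontinuity and the loss of contact. We also construct the saturated ripples and determine their direction of travel.

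A wheel of mass $m$ moves at horizontal speed $v$ over a bed of height $h(x)$ and 2D density $\rho$. It penetrates to a depth $z$, which is negative in flight, and we write $z_+=\max(z,0)$. With both terms taken to push upwards, the normal force of Ref.~\cite{tmm} is
\begin{equation}
\delta\rho v^2 z_+ + \mu\rho g z_+^2\,\Theta(\dot z),
\label{force}
\end{equation}
where we take $\delta$ and $\mu$ to be positive constants. The plastic term acts only while the wheel sinks: $\Theta=1$ for $\dot z>0$ and $\Theta=0$ for $\dot z<0$. At $\dot z=0$ it may take any value in $[0,1]$, as for static friction~\cite{filippov}. The natural vertical and horizontal lengths are
\[
z_0=\frac{mg}{\delta\rho v^2},\qquad \ell=\sqrt{\frac{m}{\delta\rho}} .
\]

Ref.~\cite{tmm} suggests a flux which is proportional to $z$ and depends on the slope, without fixing its form. We take the area of sand carried past $x$ in one pass to be
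\begin{equation}
Q=\ell_q\,(z_+-b z_0\,\partial_x h),
\label{flux}
\end{equation}
where $\ell_q$ is a transport length and $b>0$ measures the downhill bias. This is $\ell_q z_+(1-b\,\partial_xh)$ with the depth in the slope term replaced by $z_0$, and it is our own choice of closure. The slope term acts like the diffusion in Ref.~\cite{both}. Each pass changes $h$ by $-\partial_xQ$.

We measure $x$ in units of $\ell$ and denote $\partial_x$ by a prime. Let $\eta=h/z_0$ and $u=z/z_0$, let $p=\eta'$ be the slope of the road and $w$ that of the wheel's path, and let $N$ be the force divided by $mg$. If $\tau$ is $\ell_q/\ell$ times the number of passes, then
\begin{gather}
u'=p-w,\qquad w'=N-1,\label{wheel}\\
N=u_++d,\qquad d=\epsilon u_+^2\,\Theta(u'),\label{N}\\
\partial_\tau\eta=-(u_+-\beta p)'.\label{bed}
\end{gather}
In terms of $\mathrm{Fr}=(v^2/g)\sqrt{\rho/m}$, the parameters are
\begin{equation}
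\epsilon=\frac{\mu}{\delta^2\mathrm{Fr}^2},\quad
\beta=\frac{b}{\sqrt\delta\,\mathrm{Fr}},\quad
R\equiv\epsilon\beta=\frac{\mu b}{\delta^{5/2}\mathrm{Fr}^3}.
\label{par}
\end{equation}
The combination $\chi=\sqrt{\mu/\delta}/b$ is independent of the speed, and $\epsilon=(R\chi)^{2/3}$. By weak plasticity we mean the limit $\chi\to0$.

The track is a ring of length $L$. Brackets $\langle\cdot\rangle$ denote averages around it, $p$ is square integrable, and we set the conserved mean $\langle\eta\rangle$ to zero. We assume that the bed changes so little in one pass that, at each $\tau$, the wheel follows an $L$-periodic solution of Eqs.~(\ref{wheel}) and (\ref{N}). We call this a \emph{response}. A road may have several responses, and our decay results hold whichever of them is selected. A motion which repeats only after $n$ laps is covered by replacing $L$ with $nL$.

We prove four statements about this model. First, the flat road is stable to disturbances of small curvature at every speed. Second, for all values of the material parameters there are standing ripples whenever $R\le K_*\simeq1.2256$, that is, whenever
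\begin{equation}
\mathrm{Fr}\ \ge\ \mathrm{Fr}_*=\left(\frac{\mu b}{K_*\,\delta^{5/2}}\right)^{1/3}
\simeq0.934\,\frac{(\mu b)^{1/3}}{\delta^{5/6}} .
\label{main}
\end{equation}
Third, the threshold is sharp for weak plasticity. Fix $L>2\pi$, not a multiple of $2\pi$. There is an explicit number $K_L\le K_*$, which tends to $K_*$ as $L\to\infty$, with the following property. Given $R_0>K_L$ and small enough $\chi$, every road flattens exponentially at all speeds with $R\ge R_0$. Given $R<K_L$ and small enough $\chi$, the track carries traveling ripples. Fourth, these ripples come in pairs, drifting forwards and backwards, and the motion of the wheel is stable only on the forward one.

We begin with small disturbances. Suppose that $|\eta''|\le\kappa<1$, where
\begin{equation}
2\kappa<\epsilon(1-\kappa)^2 .
\label{basin}
\end{equation}
We claim that every response has constant $u$. If one does not, consider a \emph{stroke}, a maximal interval on which $u'\ne0$. Multiply $u''=\eta''+1-N$ by $u'$ and integrate over the stroke. Since $u'$ vanishes at both ends, the average of $N$ over the range of depths covered lies between $1-\kappa$ and $1+\kappa$. Thus the average of $u_+$ is at least $1-\kappa$ on a rising stroke ($u'<0$), and that of $u_++\epsilon u_+^2$ is at most $1+\kappa$ on a sinking stroke. Both functions are nondecreasing in $u$. The first inequality therefore survives if the range is extended to $\max u$, and the second if it is extended to $\min u$. Rising strokes end arbitrarily close to $\min u$ and sinking strokes arbitrarily close to $\max u$, so both inequalities hold for the full range of $u$. The mean of a square is at least the square of the mean, and hence $1-\kappa+\epsilon(1-\kappa)^2\le1+\kappa$. This contradicts Eq.~(\ref{basin}).

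With $u$ constant, Eq.~(\ref{bed}) is the heat equation, under which $\max|\eta''|$ cannot increase. Any solution for which this maximum varies continuously in time therefore remains in the range~(\ref{basin}) and decays. As for an oscillator with dry friction~\cite{denhartog}, weak forcing cannot excite the wheel. There is no linear instability at any speed. For small $\epsilon$, however, the guaranteed margin is a curvature of only $\epsilon g/2v^2\propto\mathrm{Fr}^{-3}$.

The constant $K_*$ comes from the free bouncing of the wheel, with $\epsilon=0$ and $p=0$. In contact $u=1+a\cos x$, up to a translation. For $0<a\le1$ the period is $\Lambda=2\pi$. For $a>1$ each contact has length $2\theta$ and is followed by a parabolic flight of length $2V$, where
\[
\theta=\arccos(-1/a),\qquad V=\sqrt{a^2-1}.
\]
Then $\Lambda=2(\theta+V)$, which increases from $2\pi$ to infinity, with $d\Lambda/da=2V/a$. Write $F=u_+-1$ for the excess force on this orbit, and define
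\begin{align}
G(a)&=\oint F^2dx=2\int_0^\infty\!\sqrt{\big(a^2-(u-1)^2\big)_+}\;du,\nonumber\\
D(a)&=\tfrac13\big[(1+a)^3-(1-a)_+^3\big].
\end{align}
Both expressions for $G$ equal $\pi a^2$ for $a\le1$ and $a^2\theta+V$ for $a>1$. The quantity $\epsilon D$ is the plastic work per bounce. Their ratio is
\begin{equation}
K(a)=\frac{G}{D}=
\begin{cases}
\dfrac{3\pi a}{2(3+a^2)}, & a\le1,\\[3mm]
\dfrac{3(a^2\theta+V)}{(1+a)^3}, & a>1 .
\end{cases}
\label{K}
\end{equation}
It increases for $a\le1$. For $a>1$ we have $dG/da=2a\theta$, so $dK/da$ has the sign of $(2-a)\theta-3V/a$. This expression decreases on $1<a<2$, where it changes sign, and is negative beyond. Hence $K$ has a single maximum,
\begin{equation}
a_*\simeq1.263,\qquad K_*\simeq1.2256,\qquad \Lambda_*\simeq6.51 .
\end{equation}
On a track of length $L$, let $a_j>1$ solve $\Lambda(a_j)=L/j$ for each positive integer $j<L/2\pi$. We define
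\begin{equation}
K_L=\max_j K(a_j).
\end{equation}
As $L\to\infty$ some $L/j$ approaches $\Lambda_*$, so $K_L\to K_*$.

We now construct standing ripples, with no restriction on $\epsilon$ or $\beta$. Their flux is uniform, so $\beta p=u_+-\langle u_+\rangle$ and
\begin{equation}
u''=(u_+)'/\beta+1-N .
\label{standing}
\end{equation}
Conversely, a periodic solution of this equation gives a standing road on any track holding a whole number of its periods. Let $U(u)=\frac12u_+^2-u+\frac12$ and $E=\frac12u'^2+U$. This energy is constant in flight. In contact it gains $|u'|/\beta$ per unit of depth traversed in either direction, and it loses $\epsilon u^2$ per unit of depth sunk. In particular, $\sqrt{2E}$ gains at most $1/\beta$ per unit of depth.

Release the wheel from rest at depth $1+\alpha$, with $\alpha>1$. Since $E>U(0)$, it takes off, lands and sinks again. To reach a depth $u\ge1+\alpha$ it must have gained at least as much as it has lost. The gain is at most $2u^2(1+2/\beta)/\beta$, while the loss is $\epsilon u^3/3$. The wheel therefore comes to rest at some depth $1+\tilde\alpha$, and $\tilde\alpha<\alpha$ when $\alpha$ is large. While it sinks, $E+\epsilon u^3/3$ does not decrease, so it stops beyond the minimum of $U+\epsilon u^3/3$, where $u''<0$. All the switchings are thus crossed transversally, and $\tilde\alpha$ depends continuously on $\alpha$.

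Now take $\alpha=a_*$ and put $S(u)=\sqrt{a_*^2-(u-1)^2}$. As long as $E\ge a_*^2/2$ we have $|u'|\ge S$ in contact. The rise therefore gains at least $G(a_*)/2\beta$, and during the descent
\[
\beta\Big(E-\frac{a_*^2}{2}\Big)\ge\Phi(u)\equiv\frac{G(a_*)}{2}+\int_0^uS(t)\,dt-\frac{Ru^3}{3}.
\]
The derivative $S-Ru^2$ is concave and is positive at $u=0$, so $\Phi$ first increases and then decreases. Moreover $\Phi(0)>0$ and $\Phi(1+a_*)=(K_*-R)D(a_*)$. If $R\le K_*$, then $\Phi>0$ for $0\le u<1+a_*$, and the wheel cannot stop before this depth. Hence $\tilde\alpha\ge\alpha$ at $\alpha=a_*$, and by continuity $\tilde\alpha=\alpha$ for some $\alpha\ge a_*$. This is a standing washboard with one flight per ripple, which proves the second statement.

The condition is nearly necessary for standing ripples when $\beta$ is large. Trajectories of Eq.~(\ref{standing}) do not cross in the phase plane, and remain at rest once they stick. A cycle therefore consists of one rise, from a depth $1+\alpha>1$, and one descent. Let $a$ be the largest value of $\sqrt{2E}$ on it. Each stroke covers at most $\alpha+a$ in contact, so $a\le\alpha+2(\alpha+a)/\beta$. The gain per cycle is at most $G(a)/\beta\le(a/\alpha)^2G(\alpha)/\beta$, because $G/a^2$ is nonincreasing. The loss is at least $\epsilon D(\alpha)$, because $E\ge\alpha^2/2$ throughout the rise. For $\beta>2$, standing ripples of any wavelength thus require
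\begin{equation}
R\le K_*\left(\frac{\beta+2}{\beta-2}\right)^2 .
\end{equation}

To exclude all other patterns, including unsteady ones, we use the energy method of hydrodynamic stability~\cite{joseph}. Let $P=\langle p^2\rangle^{1/2}$ and let $\Gamma$ be the standard deviation of $u_+$. Multiplying Eq.~(\ref{bed}) by $\eta$ gives
\begin{equation}
\tfrac12\partial_\tau\langle\eta^2\rangle=\langle pu_+\rangle-\beta P^2\le P\,(\Gamma-\beta P).
\label{energy}
\end{equation}
If all responses to all roads satisfy $\Gamma\le CP$ with $C<\beta$, Poincar\'e's inequality shows that $\langle\eta^2\rangle^{1/2}$ decays at a rate of at least $(\beta-C)(2\pi/L)^2$.

Averaging Eq.~(\ref{wheel}) gives $\langle w\rangle=0$ and $\langle N\rangle=1$. Also $\langle wN\rangle=\langle ww'\rangle+\langle w\rangle=0$ and $\langle u'u_+\rangle=0$, so that
\begin{equation}
\langle pN\rangle=\langle u'd\rangle=\epsilon\langle u_+^2(u')_+\rangle\equiv W .
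\label{work}
\end{equation}
This says that the work of towing the wheel equals the plastic dissipation. It holds in the presence of flights. Since $\langle pu_+\rangle=W-\langle pd\rangle$, a perfectly conservative contact could not amplify ripples at all.

Let $u_1$ be the maximum of $u_+$ and $\Delta$ the width of its range, so that $\Gamma\le\Delta/2$. The wheel sinks through this range at least once per lap, which costs at least $\epsilon\Delta u_1^2/3$. On the other hand, $N$ is confined to an interval of width $\Delta+\epsilon u_1^2$. Applying the Cauchy--Schwarz inequality to Eq.~(\ref{work}), with $\langle p\rangle=0$, we find
\begin{equation}
\frac{\epsilon\Delta u_1^2}{3L}\le W\le\frac P2\,(\Delta+\epsilon u_1^2).
\label{key}
\end{equation}
From $\langle N\rangle=1$ we have $u_1+\epsilon u_1^2\ge1$, and hence $1/u_1\le1+\sqrt\epsilon$. Together with $\Delta\le u_1$, this gives
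\begin{equation}
\Gamma\le\frac{3L}{4}\Big(1+\frac1{\sqrt\epsilon}+\frac1\epsilon\Big)P .
\label{crude}
\end{equation}
Both $\epsilon$ and $\beta$ diverge as $\mathrm{Fr}\to0$. For every material and every track, therefore, sufficiently slow driving erases any road.

The sharp form of this estimate is as follows. For each $R_1>K_L$ there is an $\epsilon_0>0$, depending only on $R_1$ and $L$, such that all responses to all roads satisfy
\begin{equation}
\epsilon\,\Gamma\le R_1P\qquad\text{for }\epsilon\le\epsilon_0 .
\label{sharp}
\end{equation}
Suppose instead that there is a sequence of responses with $\epsilon\to0$ and $P<\epsilon\Gamma/R_1$. Then $\Delta>0$, and Eq.~(\ref{key}) gives $(4R_1/3L)u_1^2\le\Delta+\epsilon u_1^2$. Once $\epsilon$ is smaller than both $1$ and $2R_1/3L$, it follows that
\begin{equation}
\frac12\le u_1\le\frac{3L}{2R_1},\qquad \Delta\ge\frac{R_1}{6L}.
\end{equation}
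Thus the oscillation of the wheel can neither shrink to zero nor diverge. Consequently $P$ and $\max d$ are $O(\epsilon)$, $w$ and $w'$ are uniformly bounded, and $u'=p-w$ is bounded in mean square. By the Arzel\`a--Ascoli theorem, $u$ and $w$ converge uniformly along a subsequence, and $u'$ then converges in mean square. The limit is a nonconstant, $L$-periodic solution of $u'=-w$, $w'=u_+-1$. It is a free bounce whose period divides $L$, and since $L$ is not a multiple of $2\pi$, its amplitude is one of the $a_j$. In the limit,
\[
W/\epsilon\to D/\Lambda,\qquad \Gamma^2\to G/\Lambda .
\]
But Eq.~(\ref{work}) gives
\[
W\le P(\Gamma+\epsilon u_1^2)\le\frac{\epsilon\Gamma}{R_1}(\Gamma+\epsilon u_1^2),
\]
so that $R_1\le G/D=K(a_j)\le K_L$. This contradiction proves Eq.~(\ref{sharp}). On a track of any length, the same argument applies with $K_*$ in place of $K_L$.

Now choose $R_1$ between $K_L$ and $R_0$, and consider any speed with $R\ge R_0$. If $\epsilon\le\epsilon_0$, Eq.~(\ref{sharp}) gives $C=R_1/\epsilon<\beta$. If $\epsilon>\epsilon_0$, then $\beta=\sqrt\epsilon/\chi$ exceeds the coefficient in Eq.~(\ref{crude}) as soon as $\chi$ is small enough. In either case every road flattens.

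For the converse, fix $j$ with $R<K(a_j)$ and put $\lambda=L/j$. We seek a wave $\beta\eta=\zeta(x-\beta\gamma\tau)$ of period $\lambda$, which moves in the driving direction if $\gamma>0$. Integrating Eq.~(\ref{bed}) and absorbing a constant into $\zeta$ gives
\begin{equation}
\zeta'+\gamma\zeta=u_+-1,\qquad p=\epsilon\zeta'/R .
\label{tw}
\end{equation}
We use the energy balance method for perturbed oscillators~\cite{gh}. The quantity $H=\frac12w^2+U(u)$ obeys $H'=wd+(u_+-1)p$. Its change from one landing to the next is therefore $\epsilon M+O(\epsilon^2)$, where
\begin{equation}
M=\frac1R\oint\zeta'F\,dx-D(a)
\label{M}
\end{equation}
is evaluated on the free bounce with $a^2=2H$.

There are three unknowns: $\gamma$, and the values of $a$ and $\zeta$ at landing. There are also three conditions: the bounce has length $\lambda$, the value of $\zeta$ recurs, and the change of $H$ divided by $\epsilon$ vanishes. Because $a_j>1$, takeoff, landing and the reversal at the deepest point are all transversal. The conditions are thus smooth in the unknowns and in $\epsilon$, up to $\epsilon=0$. There the first gives $a=a_j$. For $\gamma\neq0$ the second gives the Fourier coefficients $\zeta_n=F_n/(\gamma+ik_n)$, with $k_n=2\pi n/\lambda$. The third becomes
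\begin{equation}
I(\gamma)\equiv\sum_{n\ne0}\frac{k_n^2|F_n|^2}{k_n^2+\gamma^2}
=\frac{RD}{\lambda}=\frac{R}{K(a_j)}\,I(0),
\label{speed}
\end{equation}
where we used $I(0)=G/\lambda$. As $|\gamma|$ grows, $I$ decreases strictly to zero, so there are exactly two roots, of opposite sign. Eliminating the unknowns in turn shows that the Jacobian is a nonzero multiple of $(d\Lambda/da)(e^{-\gamma\lambda}-1)\,dI/d\gamma$, which does not vanish. By the implicit function theorem, both roots continue to exact traveling waves for small $\epsilon$. This completes the proof of the third statement.

The direction of drift is selected by the wheel, much as a bouncing ball selects its phase on a vibrating table~\cite{holmes}. Freeze either wave, and let $J$ be the Jacobian of the map which takes the landing position $\phi$ (modulo $\lambda$) and the energy $H$ from one bounce to the next. This map is continuously differentiable, since $p$ is Lipschitz and the switchings are transversal. The diagonal entries of $J$ are $1+O(\epsilon)$. The other two are $d\Lambda/dH+O(\epsilon)$, with $d\Lambda/dH=2V/a^2$, and $\epsilon\,\partial_\phi M+o(\epsilon)$. Replacing $F$ by $F(x-\phi)$ in Eq.~(\ref{M}), and using $F'=\zeta''+\gamma\zeta'$ and $\langle\zeta'^2\rangle=I$, we obtain
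\[
\partial_\phi M=-\frac1R\oint\zeta'F'dx=-\gamma D .
\]
Therefore
\begin{equation}
1-\mathrm{tr}\,J+\det J=\frac{2VD}{a^2}\,\gamma\,\epsilon+o(\epsilon).
\label{lock}
\end{equation}
If $\gamma<0$, $J$ has a real eigenvalue larger than one and the wheel falls out of step. For $\gamma>0$ we also need $\det J$. The flow~(\ref{wheel}) preserves area in the $(u,w)$ plane, except where the plastic force switches off at the deepest point. There, area is multiplied by the ratio of $u''$ just after the switch to $u''$ just before it. Both are negative and the first is smaller in magnitude, by $\epsilon u^2$, so $0<\det J<1$. Since $\mathrm{tr}\,J$ is close to $2$ and Eq.~(\ref{lock}) is positive, both eigenvalues lie inside the unit circle. This proves the fourth statement.

The stability of the road itself is a further question, which we answer only to leading order in $\epsilon$. Near the forward wave the wheel stays locked, so $u_+-1=F(x-\phi)$, and $\phi$ is fixed by the energy balance over a lap. With $\zeta=\beta\eta$ and $\sigma=\beta\tau$,
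\begin{equation}
\partial_\sigma\zeta=\zeta''-F'(x-\phi),\qquad
\langle\zeta'F(x-\phi)\rangle=\frac{RD}{\lambda}.
\end{equation}
In the moving frame, perturb $\zeta$ and $\phi$ by $\tilde\zeta e^{s\sigma}$ and $\tilde\phi e^{s\sigma}$. Components which are not harmonics of $\lambda$, and perturbations with $\tilde\phi=0$, simply diffuse away. The others obey
\[
(s+k_n^2-i\gamma k_n)\tilde\zeta_n=-k_n^2F_n\tilde\phi,\qquad
\langle\tilde\zeta'F\rangle=\gamma I\tilde\phi .
\]
Eliminating $\tilde\zeta_n$ and pairing the terms $\pm n$ gives
\begin{equation}
s\sum_{n\ge1}\frac{k_n^2|F_n|^2}{k_n^2+\gamma^2}
\left[s+\frac{k_n^2(k_n^2+\gamma^2)}{s+2k_n^2}\right]^{-1}=0 .
\end{equation}
For $\mathrm{Re}\,s\ge0$ each bracket has a positive real part, like the impedance of a passive circuit, and so does the sum. The only such root is $s=0$, which is simple and corresponds to translation. At this order, all the forward waves are linearly stable.

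These results describe the onset on a long track when the plasticity is weak. Above $\mathrm{Fr}_*$ the flat road coexists with ripples whose wavelengths $\Lambda(a)\ell$ lie in the band $a>1$, $K(a)>R$. The band widens as the speed rises. By Eq.~(\ref{speed}), the drift velocity vanishes like $[K(a)-R]^{1/2}$ at its long wave edge. As the speed falls to the critical value
\[
v_c=(g\,\mathrm{Fr}_*)^{1/2}(m/\rho)^{1/4},
\]
the band closes on the wavelength $6.51\,\ell$, and the wheel is airborne over $24\%$ of the road. There $\gamma=0$ and $\zeta'=F=w'$, so the height from trough to crest is $2a_*\ell/b\simeq2.53\,\ell/b$. The ripples disappear at this finite height. The threshold is thus the one which would be measured by slowly reducing the speed over a developed pattern, as in Ref.~\cite{bitbol}.

The need for a finite disturbance comes from the rate independence of the plastic force. To see this, replace $d$ by a dashpot, $d=\epsilon(u_+)'$, still allowing flight. Then $\langle u_+\rangle=1$, $\langle u_+d\rangle=0$, and every response satisfies
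\[
\langle pu_+\rangle=\langle wu_+\rangle=-\langle wd\rangle
=\epsilon\langle w'u_+\rangle=\epsilon\Gamma^2 .
\]
Since $\langle pu_+\rangle\le P\Gamma$, we have $\epsilon\Gamma\le P$, and every road flattens if $\epsilon\beta>1$. On the other hand, an infinitesimal ripple of wavenumber $k$ grows at the rate $\epsilon k^4/[(1-k^2)^2+\epsilon^2k^2]-\beta k^2$, which is positive at $k=1$ if $\epsilon\beta<1$. With a dashpot, the linear and global thresholds of a long road coincide for all $\epsilon$.

We have shown that a force law which defies linear analysis nevertheless leads to a definite critical Froude number, below which ripples of any amplitude are erased, and to forward drift, as observed for wheels~\cite{tmm,bitbol}. These are results about a model, and we have not tested them against new experiments. The sharp threshold is a limit taken at fixed track length, and the decay estimates apply to any solution without establishing existence for general initial data. The linear flux~(\ref{flux}) omits avalanches and requires gentle slopes, so it cannot give the slip faces seen far above onset. Nor does the model describe plows, whose lift obeys a different law~\cite{percier11} and whose ripples first travel backwards. For wheels, Ref.~\cite{bitbol} reports small ripples near onset and departures from Froude scaling, which suggests that the real contact is more complicated than Eq.~(\ref{force}). The clearest test would be to start from prepared ripples of controlled height. A plastic contact should erase the smallest of them even above $v_c$, whereas a viscous one should amplify those near its resonant wavelength.

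\end{document}
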